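\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title[Connectedness of Prym eigenform loci in genus four]{A short proof of the connectedness of the Weierstrass Prym loci in genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

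Let $X$ be a compact Riemann surface of genus four and $\omega$ a holomorphic $1$-form on $X$ with a zero of order six. We write $(X,\omega)\in\Prym(6)$ if $\tau^*\omega=-\omega$ for a holomorphic involution $\tau$ with exactly two fixed points. One of these is the zero of $\omega$, and we call the other the \emph{regular fixed point}. The involution is unique, since the automorphisms fixing the zero form a cyclic group. The anti-invariant parts $\Omega^-(X)$ of $\Omega(X)$ and $L$ of $H_1(X,\Z)$ define an abelian surface $\Omega^-(X)^*/L$, the \emph{Prym variety}.

For a positive integer $D\equiv 0,1 \bmod 4$, let $\Ord_D$ be the quadratic order of discriminant $D$. The locus $\Omega E_D(6)\subset \Prym(6)$ of \emph{Prym eigenforms} is defined by the following condition: $\omega$ is an eigenvector for a proper ring of self-adjoint endomorphisms of the Prym variety that is isomorphic to $\Ord_D$. Here \emph{proper} means that an endomorphism lies in the ring as soon as a nonzero integer multiple of it does. These loci were introduced by McMullen~\cite{Mc06}. We give a new proof of their classification, which is due to Lanneau and Nguyen~\cite{LN}.

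\begin{Theorem}\label{thm:main}
If $D\notin\{1,4,9\}$, then $\Omega E_D(6)$ consists of exactly one $\GL^+(2,\R)$-orbit. In particular it is non empty and connected. For $D\in\{1,4,9\}$ it is empty.
\end{Theorem}

(The value $D=1$ is tacitly left out in~\cite{LN}.) Let $\mathcal T_n$ be the set of primitive square-tiled surfaces in $\Prym(6)$ with $n$ squares, that is, of forms with area $n$ and group of periods $\Z\oplus i\Z$. The second theorem of~\cite{LN} follows from the first.

\begin{Theorem}\label{thm:squares}
The set $\mathcal T_n$ is a single $\SL(2,\Z)$-orbit when $n$ is even and $n\ge 8$. It is empty for all other $n$.
\end{Theorem}

The proof in~\cite{LN} extends the method of~\cite{Mc05,LN14}; see~\cite{JM} for a quantitative version. It first determines the classes of prototypes under Butterfly moves. This requires a case analysis modulo $105$, bounds on Jacobsthal's function, and a computer verification for $D\le 83^2$ (and up to $166^2$ for almost-reduced prototypes). The classes are then joined by further moves, and several lists of exceptional discriminants are treated separately.

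The proof below needs no computer and no estimate from number theory, and it has no list of exceptional cases. We use two known results.
\begin{itemize}
\item The locus $\Omega E_D(6)$ is $\GL^+(2,\R)$-invariant and consists of Veech surfaces~\cite{Mc06}. Hence its elements decompose into cylinders in the direction of any saddle connection~\cite{Ve}.
\item For an involution with two fixed points, the intersection form on $L$ is twice a unimodular form~\cite{Mu}. We denote this unimodular form by $\langle\, ,\rangle$.
\end{itemize}

\subsection*{Outline}
\begin{enumerate}
\item In Section~\ref{sec:proto} we attach a prototype $(w,h,t,e)$ to each simple cylinder. The \emph{reduced} prototypes, those with $h=1$, give a list of surfaces $X_1,\dots,X_{f-3}$, where $f$ is an integer close to $\sqrt D$.
\item The main observation is in Section~\ref{sec:B}. If $D$ is not a square, the diagonal direction of $X_j$ has a cylinder decomposition that is independent of $j$, except for its twists. We deduce that the orbit of $X_j$ only depends on $j$ modulo a proper divisor $g$ of $f-1$ (Proposition~\ref{prop:shift}).
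\item In Section~\ref{sec:red} we construct one more simple cylinder. It shows that for $D\neq5$ every orbit contains some $X_j$, so that almost-reduced prototypes need no classification. When $D$ is an even square, the same cylinder connects $X_{2j}$ to $X_j$.
\item In Sections~\ref{sec:not1} and~\ref{sec:1mod8}, these relations and a few Butterfly moves connect all the $X_j$, by arguments modulo $4$.
\end{enumerate}

Several ingredients are borrowed, although we prove all of them here. Prototypes, Butterfly moves and reduced prototypes come from~\cite{Mc05}. Their genus four versions, the Models A and B, the special role of $D=5$, the reduction to $h\le2$, and the idea of reading $e$ from the area of a cylinder come from~\cite{LN14,LN}. Several switch moves of~\cite{LN} are special cases of Lemma~\ref{lm:family}. The diagonal direction and the ratio of its circumferences appear in~\cite[Appendix~B]{LN}, where they are used for finitely many discriminants. Paths through $h=2$ like those of Corollary~\ref{cor:rel}(3) appear in~\cite[Appendix~A]{LN}, and Lemma~\ref{lm:half} is in the spirit of~\cite[Section~8]{LN}. The new points are the relation of Proposition~\ref{prop:shift}, the cylinder of Lemma~\ref{lm:half}, and the way they are combined.

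\section{Cylinder decompositions and prototypes}\label{sec:proto}

We identify $\C$ with $\R^2$ and write $u\wedge v=\det(u,v)$. Surfaces in $\Omega E_D(6)$ are scaled to have area $2\sqrt D$. A cylinder is \emph{simple} if each of its two boundary components is a single saddle connection.

\subsection{The two models}
The quotient $Y=X/\tau$ is a half-translation surface with a zero of angle $7\pi$ and a pole of angle $\pi$. A $\tau$-invariant cylinder would contain two regular fixed points, so there is none. Thus the cylinders of $X$ come in pairs, and each maps isometrically onto a cylinder of $Y$. In a periodic direction the regular fixed point is therefore the midpoint of a saddle connection. We call the image of this saddle connection in $Y$ the \emph{fold}, and we measure its length in $X$. A saddle connection and its length are denoted by the same letter.

\begin{Lemma}\label{lm:models}
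Let $(X,\omega)\in\Prym(6)$ be horizontally periodic. Then $Y$ has one or two horizontal cylinders. If it has one, that cylinder is not simple, but $X$ has a simple cylinder in another direction. If it has two, they are glued in one of the following ways (see Figure~\ref{fig:models}).
\begin{itemize}
\item \emph{Model A.} The boundary components of $C_1$ are $a$ and $a'$, which have equal length. Those of $C_2$ are $a\cup a'\cup b$ and $b\cup\mathrm{fold}$. The fold has length $2a$.
\item \emph{Model B.} The cylinder $C_1$ has bottom $z$ and top $x\cup y$. The cylinder $C_2$ has bottom $x\cup\mathrm{fold}$ and top $z\cup y$. The fold has length $2y$.
\end{itemize}
The ratio of the circumferences of $C_2$ and $C_1$ is greater than $2$ in Model A, and lies in $(1,2)$ in Model B.
\end{Lemma}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\draw (0,0) rectangle (5,1); \draw (0,1) rectangle (1.5,2.5);
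\foreach \p in {(0,0),(3,0),(5,0),(0,1),(1.5,1),(3,1),(5,1),(0,2.5),(1.5,2.5)} \fill \p circle (1.8pt);
\filldraw[fill=white] (1.5,0) circle (2pt);
\node[below] at (1.5,-0.05) {fold}; \node[below] at (4,0) {$b$};
\node[above] at (0.75,1) {$a$}; \node[above] at (2.25,1) {$a'$};
\node[above] at (4,1) {$b$}; \node[above] at (0.75,2.5) {$a'$};
\node at (0.75,1.95) {$C_1$}; \node at (2.5,0.5) {$C_2$};
\begin{scope}[xshift=7cm]
\draw (0,0) rectangle (4.4,1); \draw (0,1) rectangle (2.8,2.5);
\foreach \p in {(0,0),(1.2,0),(4.4,0),(0,1),(2.8,1),(4.4,1),(0,2.5),(1.2,2.5),(2.8,2.5)} \fill \p circle (1.8pt);
\filldraw[fill=white] (2.8,0) circle (2pt);
\node[below] at (0.6,0) {$x$}; \node[below] at (2.8,-0.05) {fold};
\node[above] at (1.4,1) {$z$}; \node[above] at (3.6,1) {$y$};
\node[above] at (0.6,2.5) {$x$}; \node[above] at (2,2.5) {$y$};
\node at (1.4,1.95) {$C_1$}; \node at (2.2,0.5) {$C_2$};
\end{scope}
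\end{tikzpicture}
\caption{The quotient $Y$ in Model A (left) and Model B (right), drawn with zero twists. The white point is the pole.}
\label{fig:models}
\end{figure}

\begin{proof}
The seven horizontal separatrices at the zero of $Y$ form three loops and one edge, of length $r$ say, ending at the pole. The faces of this ribbon graph are the boundary components of the cylinders. Its Euler characteristic is $-2$, so it has either two faces, or four faces and genus zero.

Suppose there are two faces. Then there is one cylinder, and it has seven saddle connections on its boundary, counted with multiplicity. Turning around the zero, we find an edge with different faces on its two sides, and this edge must be a loop. Its copies on the top and the bottom of the cylinder span a parallelogram, which closes up to a simple cylinder.

Suppose there are four faces. The graph dual to the three loops is then a tree. The perimeter of a face is the sum of the adjacent loops, plus $2r$ for the face containing the pole, which we call the root. The cylinders match the faces in pairs of equal perimeter.

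If the tree is a star, the central face is longer than every leaf other than the root. So the root is a leaf, matched with the center, and the other two leaves are matched together. This is Model A.

If the tree is a path with edges $x,y,z$, the perimeters are $x$, $x+y$, $y+z$, $z$, where we may assume that $2r$ is added to one of the first two. The fourth face is shorter than the third. Matching it with the first, and the second with the third, would force $r=0$. So it is matched with the second, and the first with the third. Then $z\ge x+y$, the root is the first face, $z=x+y$ and $r=y$. This is Model B.
\end{proof}

In Model A, gluing $C_2$ to itself along $b$ gives a slit torus. This leads to the following description of $X$. Put $\alpha=(1,0)$. Let $\beta$ be a vector with $\alpha\wedge\beta>0$, and let $\Lambda$ be a lattice such that the segment $[0,2\alpha]$ embeds in $\R^2/\Lambda$. Take two copies $E_1,E_2$ of $\R^2/\Lambda$, slit along this segment. Take two copies $C,C'$ of the horizontal cylinder made from the parallelogram spanned by $\alpha$ and $\beta$. Glue them so that, for upward trajectories:
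\begin{itemize}
\item a trajectory hitting the slit of $E_1$ continues from the same point of the slit of $E_2$;
\item a trajectory hitting the left (resp.\ right) half of the slit of $E_2$ crosses $C$ (resp.\ $C'$), and comes out of the left (resp.\ right) half of the slit of $E_1$.
\end{itemize}
The resulting surface $X(\beta,\Lambda)$ lies in $\Prym(6)$ and depends on $\beta$ only modulo $\Z\alpha$. The involution exchanges $E_1$ with $E_2$ and $C$ with $C'$. The regular fixed point is the midpoint of the segment along which $E_1$ is glued to $E_2$.

By Lemma~\ref{lm:models}, the direction of a simple cylinder on a surface in $\Omega E_D(6)$ is in Model A. An element of $\SL(2,\R)$ therefore takes the surface to $X(\beta,\Lambda)$, and the cylinder to $C$ or $C'$, with
\begin{equation}\label{eq:normal}
\beta=(-t/h,\lambda),\qquad \Lambda=\Z(\mu/h,0)\oplus\Z(0,h),\qquad \lambda>0,\quad \mu>2h>0,\quad \lambda+\mu=\sqrt D .
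\end{equation}
Here $\lambda$ is the area of the simple cylinder. We set $e=\lambda-\mu$ and $w=\lambda\mu/h$, so that $D=e^2+4wh$, and call $(w,h,t,e)$ a \emph{prototype} of the cylinder.

\subsection{Prototypes}
Let $(X,\omega)\in\Prym(6)$. For $c,c'\in L$ put $\hol(c)=\frac12\int_c\omega$ and $c\wedge c'=\hol(c)\wedge\hol(c')$. The \emph{class} of a closed curve $\gamma$ is $\gamma-\tau_*\gamma\in L$; its image under $\hol$ is $\int_\gamma\omega$.

The kernel $K$ of $\hol$ in $L\otimes\R=\Omega^-(X)^*$ is a complex line, and so is its symplectic orthogonal $K^\perp$. Let $\Pi$ be the projection onto $K^\perp$ along $K$. A self-adjoint map with eigenvector $\omega$ preserves $K$ and $K^\perp$, and is a real scalar on each of these symplectic planes. So the self-adjoint endomorphisms of the Prym variety with eigenvector $\omega$ form the ring
$$
R=(\R+\R\,\Pi)\cap\End(L),
$$
which has rank at most two. Hence $(X,\omega)\in\Omega E_D(6)$ if and only if $R\simeq\Ord_D$. In particular, the loci for different $D$ are disjoint.

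\begin{Proposition}\label{prop:proto}
The surface given by~\eqref{eq:normal} lies in $\Omega E_D(6)$ if and only if $w,h,t,e$ are integers with $\gcd(w,h,t,e)=1$. In that case, the class $\alpha_1$ of the core curve of $C$ satisfies
\begin{equation}\label{eq:h}
\{\alpha_1\wedge c \;:\; c\in L,\ \langle\alpha_1,c\rangle=0\}=h\Z .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\beta_1$ be the class of the side $\beta$ of $C$, which is a closed curve because there is only one zero. Let $\alpha_2,\beta_2$ be the classes of curves in $E_1$ that avoid the slit and have periods $(\mu/h,0)$ and $(0,h)$. Then $(\alpha_1,\beta_1,\alpha_2,\beta_2)$ is a symplectic basis of $L$, and
\begin{equation}\label{eq:wedge}
\begin{array}{lll}
\alpha_1\wedge\beta_1=\lambda,\qquad & \alpha_1\wedge\alpha_2=0,\qquad & \alpha_2\wedge\beta_1=w,\\
\alpha_2\wedge\beta_2=\mu, & \alpha_1\wedge\beta_2=h, & \beta_2\wedge\beta_1=t.
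\end{array}
\end{equation}
This gives~\eqref{eq:h}. The alternating forms $c\wedge c'$ and $\langle\Pi c,c'\rangle$ both have kernel $K$, so they are proportional. Summing over the two pairs $(\alpha_i,\beta_i)$ gives $\sqrt D$ for the first and $\frac12\operatorname{tr}\Pi=1$ for the second. Thus $c\wedge c'=\sqrt D\,\langle \Pi c,c'\rangle$.

Now $R\simeq\Ord_D$ if and only if, for some $\nu\in\R$, the map $T=\sqrt D\,\Pi-\nu$ preserves $L$ and is not a scalar modulo any prime. The values of $\langle Tc,c'\rangle$ on the six pairs in~\eqref{eq:wedge} are $\lambda-\nu$, $\mu-\nu$, $0$, $h$, $w$, $t$. Adding an integer to $T$, we may take $\nu=\mu$. The condition then says that $e,h,w,t$ are integers with no common factor.
\end{proof}

By~\eqref{eq:h}, the integer $h$ only depends on the cylinder. We call the cylinder \emph{reduced} if $h=1$. The following test avoids computing a prototype.

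\begin{Lemma}\label{lm:test}
Let $v$ be the period of the core curve of a simple cylinder on a surface in $\Omega E_D(6)$. Suppose that a straight segment with vector $\delta$ joins the regular fixed point to the zero, and that $|\delta\wedge v|=1$. Then the cylinder is reduced.
\end{Lemma}

\begin{proof}
In the coordinates~\eqref{eq:normal} the segment has vertical extent $1$. Before reaching the zero it must cross the horizontal cylinder of $E_1$ or of $E_2$, which has height $h$. So $h\le1$.
\end{proof}

It is convenient to number the possible areas. Let $f$ be the least integer with $f\ge\sqrt D$ and $f\equiv D\bmod 2$, and put $\eps=(f-\sqrt D)/2\in[0,1)$. Thus $\eps=0$ exactly when $D$ is a square. Since $e\equiv f\bmod2$, there is an integer $j$ with
$$
\lambda=j-\eps,\qquad \mu=f-j-\eps,\qquad e=2j-f.
$$
We say that the cylinder has \emph{type} $(j,h)$. The inequalities in~\eqref{eq:normal} become $1\le j\le f-2h-1$, and $wh=N_j$, where for every $j\in\Z$ we set
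\begin{equation}\label{eq:N}
N_j=(j-\eps)(f-j-\eps)=j(f-j)+\frac{D-f^2}{4}.
\end{equation}
Note that $N_{f-j}=N_j$ and $N_{j+4}\equiv N_j\bmod4$.

When $h=1$ we can take $t=0$. For $j$ in
$$
\Sc_D=\{1,2,\dots,f-3\},
$$
let $X_j\in\Omega E_D(6)$ be the surface with prototype $(N_j,1,0,2j-f)$. \emph{Any surface with a simple cylinder of type $(j,1)$ lies in the orbit of $X_j$.} We write $j\sim k$ if $X_j$ and $X_k$ lie in the same orbit.

\subsection{Butterfly moves}

\begin{Lemma}\label{lm:butterfly}
Consider a simple cylinder of type $(j,h)$ with prototype $(w,h,t,e)$. Let $p$ and $q\ge1$ be coprime integers with $f-j-2qh\ge1$; this inequality always holds for $q=1$. Then the surface has a simple cylinder of type
$$
\bigl(f-j-2qh,\ \gcd(qh,\,pw+qt)\bigr).
$$
\end{Lemma}

\begin{proof}
Let $\gamma=p\alpha_2+q\beta_2$. In the torus $E_1$, the closed geodesics of period $\hol(\gamma)$ that avoid the slit fill a cylinder of area $\mu-2\alpha_1\wedge\gamma=\mu-2qh>0$. Each boundary component passes once through one endpoint of the slit, so this cylinder is simple. The orthogonal of $\gamma$ in $L$ is spanned by $\gamma,\alpha_1,\beta_1$. We conclude by~\eqref{eq:h} and~\eqref{eq:wedge}.
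\end{proof}

We call this the \emph{move} $(p,q)$.

\begin{Corollary}\label{cor:rel}
Let $j\in\Sc_D$.
\begin{enumerate}
\item If $q\ge1$ is prime to $N_j$ and $f-2q-j\ge1$, then $j\sim f-2q-j$. In particular $j\sim j^*:=f-2-j$.
\item If $N_j$ is odd and $j\le f-5$, then $j\sim j+2$.
\item If $N_j\equiv2\bmod4$ and $j\le f-5$, then $j\sim f-4-j$. If moreover $j\ge5$, then $j\sim j-4$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (1), apply the move $(1,q)$ to $X_j$. For (2), take $q=2$ and note that $(f-4-j)^*=j+2$.

For (3), put $k=f-4-j$. Then $N_k=N_{j+4}\equiv2\bmod4$, so $w$ is odd for every cylinder of type $(j,2)$ or $(k,2)$. For such a cylinder we can give $pw+t$ either parity by choosing $p$, and $w+2t$ is odd. Hence there are moves
$$
(j,1)\xrightarrow{(1,2)}(k,2)\xrightarrow{(p,1)}(j,2)\xrightarrow{(p',1)}(k,1),
\qquad\text{and}\qquad (k,2)\xrightarrow{(1,2)}(j-4,1)\ \text{ if } j\ge5 .
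$$
This proves (3).
\end{proof}

\section{Simple cylinders in Model B}\label{sec:B}

\subsection{A family of cylinders}
Suppose that the horizontal direction is in Model B. Using a diagonal matrix in $\SL(2,\R)$, we arrange that the heights of $C_1,C_2$ satisfy $h_1+h_2=1$. Let $(u_2,h_2)$ be a vector crossing $C_2$ from the left end of $x$ to the left end of $z$. Let $(u_1,h_1)$ be a vector crossing $C_1$ from the left end of $z$ to the left end of $x$. We are free to change $u_1$ by multiples of $x+y$, and $u_2$ by multiples of $x+2y$. So the number $\sigma=u_1h_2-u_2h_1$ runs over a coset $\Sigma$ of the group
$$
G=\Z\,(x+y)h_2+\Z\,(x+2y)h_1 .
$$

\begin{Lemma}\label{lm:family}
Each choice of $(u_1,u_2)$ with $-x<\sigma<x+y$ gives a cylinder of $Y$ with period $(u_1+u_2,1)$ and area
$$
A(\sigma)=\min(x+\sigma,\ x,\ x+y-\sigma).
$$
It is simple if $\sigma\notin\{0,y\}$. Every cylinder whose core curve crosses each of $C_1$ and $C_2$ exactly once arises in this way.
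\end{Lemma}

\begin{proof}
Start on $x$ at distance $s\in(0,x)$ from its left end, and move along the vector $(u_1+u_2,1)$. We reach the top of $C_2$ at signed distance $s+\sigma$ from the left end of the chosen lift of $z$. If $0<s+\sigma<x+y$, we go on across $C_1$ and return to the starting point. This gives closed geodesics for
$$
\max(0,-\sigma)<s<\min(x,\ x+y-\sigma),
$$
an interval of length $A(\sigma)$. The left boundary of the cylinder meets the zero exactly once unless $\sigma=0$, and the right boundary does so unless $\sigma=y$. Conversely, a closed geodesic crossing each of $C_1$ and $C_2$ once passes through $z$ and $x$, so it is of this form.
\end{proof}

\subsection{Surfaces without simple cylinders}

\begin{Proposition}\label{prop:five}
There is a surface $X_\star\in\Omega E_5(6)$ whose orbit contains every Prym eigenform in $\Prym(6)$ that has no simple cylinder.
\end{Proposition}

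\begin{proof}
By Lemma~\ref{lm:models}, we may assume that such an eigenform is horizontally in Model B. By Lemma~\ref{lm:family}, $\Sigma\cap(-x,x+y)\subset\{0,y\}$. Let $\rho=(x+y)h_2\in G$, so that $0<\rho<x+y$. Since $\Sigma$ meets $(0,\rho]$, we have $y\in\Sigma$. Then $y-\rho\in\Sigma\cap(-x,y)$, so $\rho=y$. As $\Sigma$ misses $(0,y)$ and $(-x,0)$, it follows that $\Sigma=G=y\Z$ and $x\le y$.

Now $h_2=y/(x+y)$ and $h_1=x/(x+y)$. The second generator $x(x+2y)/(x+y)$ of $G$ is less than $2x\le2y$, so it equals $y$. This means
$$
y^2=x^2+xy .
$$
Since $0\in\Sigma$, a shear makes $u_1=u_2=0$. These data define a surface $X_\star\in\Prym(6)$, unique up to horizontal scaling.

It remains to find its ring $R$. The quotient of $X_\star$ has two vertical cylinders, one through $x$ and one through $y$ (Figure~\ref{fig:models}). The classes of the two horizontal core curves pair with those of the two vertical core curves by the matrix $M=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. As $\det M=1$, the four classes form a basis of $L$. In this basis, $T=M\oplus M$ is self-adjoint. The horizontal circumferences $(x+y,x+2y)$ and the vertical ones $(1,1+h_2)$ are proportional to $M\binom xy$, and $\binom xy$ is an eigenvector of $M$ because $y^2=x^2+xy$. So $T\in R$. Since $\Z[T]\simeq\Ord_5$ is a maximal order, $R\simeq\Ord_5$.
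\end{proof}

\subsection{The diagonal direction}
Suppose that $D$ is not a square, and put
$$
g=\gcd(N_0,N_1).
$$
By~\eqref{eq:N} we have $N_0<0<N_1$ and $N_1-N_0=f-1$. Hence
\begin{equation}\label{eq:g}
g \text{ divides } f-1, \qquad\text{and}\qquad 2g\le f-1 .
\end{equation}

\begin{Proposition}\label{prop:shift}
Assume that $D$ is not a square. If $j,k\in\Sc_D$ and $j\equiv k\bmod g$, then $j\sim k$.
\end{Proposition}

\begin{proof}
On $X_j$ we have $\beta=(0,\lambda)$ and $\Lambda=\Z(\mu,0)\oplus\Z(0,1)$, with $\lambda=j-\eps$ and $\mu=f-j-\eps$. Leave the slit of $E_1$ at the point $(s,0)$ with velocity $(1,1)$, where $0<s<1$ and $s\ne1-\eps$. At time $1$ we hit the slit and pass to $E_2$. We next hit the slit at the first integer time $n$ with $s+n>\mu$, that is
$$
n=f-j\ \text{ if } s<1-\eps,\qquad n=f-j-1\ \text{ if } s>1-\eps .
$$
This happens at abscissa $s+n-\mu\in(0,1)$, so we enter $C$. We leave $C$ at time $n+\lambda$ and abscissa $s+n-\mu+\lambda\equiv s\bmod1$. So the trajectory closes up, with period $f-\eps$ or $f-1-\eps$.

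We obtain two cylinders of different circumferences, with areas $(1-\eps)(f-\eps)$ and $\eps(f-1-\eps)$. These areas add up to $\sqrt D$, so the two cylinders fill $Y$. The ratio of the circumferences is less than $2$, so the direction is in Model B. After applying an element of $\SL(2,\R)$ that sends $(1,1)$ to $(1,0)$, its parameters are
$$
x=f-2-\eps,\qquad y=1,\qquad h_1=\eps,\qquad h_2=1-\eps .
$$
By~\eqref{eq:N},
$$
G=\Z\,(f-1-\eps)(1-\eps)+\Z\,(f-\eps)\eps=\Z N_1+\Z N_0=g\Z .
$$

The core curve of $C$ crosses each of the two cylinders once. By Lemma~\ref{lm:family}, $j-\eps=A(\sigma)$ for some $\sigma\in\Sigma$. As $j-\eps<x$, this area equals $x+\sigma$ or $x+y-\sigma$. Put $\sigma'=\sigma+(k-j)$ in the first case and $\sigma'=\sigma-(k-j)$ in the second. Then $\sigma'\in\Sigma$. Since $0<k-\eps<x$, the number $\sigma'$ lies in $(-x,0)$ or in $(y,x+y)$, and $A(\sigma')=k-\eps$.

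So the surface has a simple cylinder of area $k-\eps$ whose period has vertical component $1$. Half of the fold is a horizontal segment of length $y=1$ from the regular fixed point to the zero. By Lemma~\ref{lm:test}, the cylinder has type $(k,1)$.
\end{proof}

\section{Finding reduced prototypes}\label{sec:red}

\begin{Lemma}\label{lm:half}
Let $X(\beta,\Lambda)\in\Omega E_D(6)$, where
$$
\beta\in(0,\lambda)+\Z\alpha,\qquad \Lambda=\Z(0,2)\oplus\Z(\mu/2,\,e+1),\qquad \lambda+\mu=\sqrt D,\quad e=\lambda-\mu\in\Z .
$$
Assume that $\mu\ge4$ and that $\lfloor\lambda\rfloor$ is even. Then the surface has a reduced simple cylinder. If $\lambda$ is an integer, it has one of area $\lambda/2$.
\end{Lemma}

\begin{proof}
Write $\lambda=2m+\theta$ with $m\in\Z$ and $0\le\theta<1$. Put
$$
\ell=\mu+2m+1,\qquad s=\frac{\theta\ell+\lambda}{2}.
$$
Since $\ell>\lambda+4$, we have $0<s<\ell-2$. We take $\beta=(m+1,\lambda)$. The vectors $\gamma=(0,2)$ and $\xi=(\mu/2,\,2m+1-e)$ form a basis of $\Lambda$. Consider
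$$
v=\xi+\beta=\Bigl(\frac{\ell+1}{2},\,\ell\Bigr),\qquad \phi(u)=u\wedge v .
$$
Then
$$
\phi(\alpha)=\ell,\qquad \phi(\gamma)=-\ell-1,\qquad \phi(\xi)=-\phi(\beta)=s-\ell .
$$
We claim that the trajectories in direction $v$ leaving the slit of $E_1$ with $0<\phi<s$ form a simple cylinder. Note that they start on the left half of the slit.

In the plane, the slits are the segments $[u,u+2\alpha]$ with $u\in\Lambda$. They are arranged in vertical columns of width $2$, and these columns have disjoint interiors because $\mu/2\ge2$. Our trajectories move up and to the right, first through the column of $0$ and then through the column of $\xi$. The relevant values of $\phi$ are:
$$
\begin{array}{c|ccc}
u&\text{left end}&\text{midpoint}&\text{right end}\\ \hline
\gamma&-\ell-1&-1&\ell-1\\
2\gamma&-2\ell-2&-\ell-2&-2\\
\xi-\gamma&s+1&s+\ell+1&s+2\ell+1\\
\xi&s-\ell&s&s+\ell
\end{array}
$$
So the trajectories hit the slit at $\gamma$ and pass to $E_2$. They miss the slits at $n\gamma$ for $n\ge2$, where $\phi<0$, and those at $\xi-n\gamma$ for $n\ge1$, where $\phi>s$. They then hit the left half of the slit at $\xi$ and enter $C$. The zeros on the top of $C$ develop to $v+\Z\alpha$, so the trajectories close up with period $v$.

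In one period, the boundary $\phi=0$ meets the zero only at its starting point, and the boundary $\phi=s$ meets it only at $\xi+\alpha$. This proves the claim. The cylinder has area $s$, which is $\lambda/2$ if $\theta=0$. Finally, the segment from $0$ to $\gamma+\alpha$ in $E_1$ joins the zero to the regular fixed point, and $\phi(\gamma+\alpha)=-1$. By Lemma~\ref{lm:test} the cylinder is reduced.
\end{proof}

\begin{Proposition}\label{prop:reduced}
If a surface in $\Omega E_D(6)$ has a simple cylinder, then it lies in the orbit of $X_j$ for some $j\in\Sc_D$.
\end{Proposition}

\begin{proof}
Choose a simple cylinder with $h$ minimal. The moves $(0,1)$ and $(1,1)$ show that $h$ divides $t$ and $w$, so $\gcd(h,e)=1$. The cylinder given by the move $(0,1)$ has area $\lambda'=\mu-2h$ and the same minimal $h$. So $h$ also divides
$$
w'=\frac{(\mu-2h)(\lambda+2h)}{h}=w-2e-4h .
$$
Thus $h$ divides $2e$, and $h\le2$.

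Suppose that $h=2$. Then $t$ is even and $e$ is odd, for both cylinders. Their areas differ by the odd integer $\lambda-\lambda'=e+4$. Exchanging them if necessary, we may assume that $\lfloor\lambda\rfloor$ is even. The surface~\eqref{eq:normal} now satisfies the hypotheses of Lemma~\ref{lm:half}, which contradicts the minimality of $h$. So $h=1$.
\end{proof}

\begin{Proposition}\label{prop:half}
Assume that $D$ is an even square. If $j\in\Sc_D$ is even, then $j\sim j/2$.
\end{Proposition}

\begin{proof}
On $X_j$, the numbers $\lambda=j$, $\mu=f-j$ and $e$ are even integers, and $\mu\ge4$. Apply the shear $\left(\begin{smallmatrix}1&\mu/2\\0&1\end{smallmatrix}\right)$. It sends $\beta$ to $(\lambda\mu/2,\lambda)\in(0,\lambda)+\Z\alpha$, and it sends $\Lambda$ to
$$
\Z(\mu,0)\oplus\Z(\mu/2,1)=\Z(0,2)\oplus\Z(\mu/2,\,e+1).
$$
Lemma~\ref{lm:half} gives a simple cylinder of type $(j/2,1)$.
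\end{proof}

\section{Connecting reduced prototypes when $D\not\equiv1\bmod8$}\label{sec:not1}

\begin{Theorem}\label{thm:not1}
If $D\not\equiv1\bmod8$, then all elements of $\Sc_D$ are equivalent.
\end{Theorem}

\begin{proof}
Suppose that $D\equiv5\bmod8$. Then $f$ is odd, and every $N_j$ is odd by~\eqref{eq:N}. By Corollary~\ref{cor:rel}(2), elements of the same parity are equivalent. The relation $j\sim j^*$ changes the parity.

Suppose that $D$ is even. Then $f$ is even and $N_j\equiv j+N_0\bmod2$. So $N_j$ is odd for one parity of $j$, and the elements of that parity are equivalent by Corollary~\ref{cor:rel}(2).

If $D$ is a square, then $N_0=0$ and these are the odd elements. Every element is equivalent to an odd one, by repeated use of Proposition~\ref{prop:half}.

If $D$ is not a square, we use Proposition~\ref{prop:shift}. It gives the result at once when $g=1$. Otherwise, since $f-1$ is odd, \eqref{eq:g} shows that $g$ is odd and $f-3\ge3g-2\ge2g$. So for each $j\in\Sc_D$, one of $j\pm g$ lies in $\Sc_D$. It is equivalent to $j$ and has the opposite parity.
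\end{proof}

\section{Connecting reduced prototypes when $D\equiv1\bmod8$}\label{sec:1mod8}

\begin{Theorem}\label{thm:1mod8}
If $D\equiv1\bmod8$, then all elements of $\Sc_D$ are equivalent.
\end{Theorem}

\begin{proof}
Here $f$ is odd. For $f\le5$ the relation $j\sim j^*$ suffices, so let $f\ge7$. By~\eqref{eq:N}, every $N_j$ is even and
\begin{equation}\label{eq:alt}
N_{j^*}=N_{j+2}\equiv N_j+2 \bmod 4 .
\end{equation}
Hence the set
$$
J=\{\,j \;:\; 1\le j\le f-5,\ N_j\equiv2\bmod4\,\}
$$
is the intersection of $[1,f-5]$ with two residue classes modulo $4$, one even and one odd. The map $j\mapsto f-4-j$ exchanges these two parts of $J$. By Corollary~\ref{cor:rel}(3), all elements of $J$ are equivalent.

Let $j\in\Sc_D$. We look for an element of $J$ equivalent to $j$. Replacing $j$ by $j^*$ if necessary, we may assume that $4\mid N_j$. If $j\ge3$, then $j^*\in J$. So let $j\in\{1,2\}$.

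\medskip
\noindent\textbf{First case: $D$ is a square.}
Then $N_2=2(f-2)$, so $2\in J$ and $j=1$. Since $4$ divides $N_1=f-1$, the integer $q=(f-3)/2$ is odd, hence prime to $N_1=2q+2$. Corollary~\ref{cor:rel}(1) gives $1\sim2$.

\medskip
\noindent\textbf{Second case: $D$ is not a square.}
Then $g$ is even. If $g=2$, the theorem follows directly from Proposition~\ref{prop:shift} and the relation $j\sim j^*$, which changes the parity. If $g\ge4$, put $k=j+g$. By~\eqref{eq:g} we have $3\le k\le 2g-2\le f-3$, so $j\sim k$. If $4\mid g$, then $4\mid N_k$ and $k^*\in J$. Otherwise $g\ge6$, so $k\le2g-4\le f-5$, and $k\in J$ by~\eqref{eq:alt}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:squares}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $f\le3$ exactly when $D\in\{1,4,5,9\}$. In that case no type $(j,h)$ satisfies $1\le j\le f-2h-1$, so no surface in $\Omega E_D(6)$ has a simple cylinder. Loci with different discriminants are disjoint. By Proposition~\ref{prop:five}, $\Omega E_5(6)$ is therefore the orbit of $X_\star$, and the other three loci are empty.

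For every other $D$ we have $f\ge4$, so $\Omega E_D(6)$ contains $X_1$. Each surface in $\Omega E_D(6)$ has a simple cylinder by Proposition~\ref{prop:five}, and so lies in the orbit of some $X_j$ by Proposition~\ref{prop:reduced}. By Theorems~\ref{thm:not1} and~\ref{thm:1mod8}, this is the orbit of $X_1$. It is connected because $\GL^+(2,\R)$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
For $D=d^2$ with $d\ge4$, the surface $X_1$ has $\beta=(0,1)$ and $\Lambda=\Z(d-1,0)\oplus\Z(0,1)$. So it belongs to $\mathcal T_{2d}$.

Conversely, let $(X,\omega)\in\mathcal T_n$. The periods are rational, so $K$ and $\Pi$ are defined over $\Q$, and $R$ is an order in $\Q\times\Q$. Hence $(X,\omega)\in\Omega E_{d^2}(6)$ for some $d\ge1$. By Theorem~\ref{thm:main}, $d\ge4$ and $(X,\omega)=A\cdot X_1$ for some $A\in\GL^+(2,\R)$. Both surfaces have group of periods $\Z^2$, so $A\in\SL(2,\Z)$ and $n=2d$.
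\end{proof}

\end{document}
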